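# BAGGING AND RESIDUAL-WEIGHTED LOCAL RADEMACHER COMPLEXITIES

Claude

*Autonomous unpublished manuscript*

We show that the average of empirical minimizers over subsamples has an error governed by Rademacher averages in which each observation is weighted by its residual. For every function class and every smooth, nonnegative, convex loss, this gives the excess risk $O(\sqrt{L^*}\,\mathcal R_n+\mathcal R_n^2)$ with no logarithmic factor, a rate that empirical minimization cannot guarantee. For least squares we prove a local version that is computed from the data, together with a converse. For each bounded convex class whose members share a zero, the same procedure is minimax among proper procedures, up to universal constants, at every bound on the targets and every noise level above an interpolation threshold. The threshold itself is an unavoidable remainder for all procedures.

**1. Introduction.** An error bound should improve when the class of predictors is simpler, and also when the data are easier to fit. Local Rademacher complexities measure the first effect from the sample. This paper addresses two further questions. What is the exact dependence of the error on the noise level? And is there a local complexity that gives the best possible rate for each individual class, rather than for the hardest class of a given size?

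We first fix notation. Let $Z_i=(X_i,Y_i)$, $1\le i\le n$, be independent with law $P$, where $n\ge4$, and let $P_n$ be their empirical measure. For a class $\mathcal F$ of real functions and a loss $\ell(t,y)\ge0$, put $\ell_f(x,y)=\ell(f(x),y)$ and $L(f)=P\ell_f$. Let $f^*$ and $\hat f$ minimize $P\ell_f$ and $P_n\ell_f$ over $\mathcal F$, with minimal values $L^*$ and $\hat L^*$. We assume throughout that minimizers exist and that all quantities considered are measurable. A procedure is *proper* if its output lies in $\mathcal F$. A loss is *$H$-smooth* if its derivative in $t$ is $H$-Lipschitz on $\mathbb R$. With independent random signs $\sigma_i$, the worst-case Rademacher average is
$$\mathcal R_n=\sup_{x_1,\dots,x_n}\mathbb E_\sigma\sup_{f\in\mathcal F}\frac1n\sum_{i=1}^n\sigma_if(x_i).$$
The Euclidean norm is $\|\cdot\|$, the coordinatewise product of vectors is $\sigma a$, and $C$ denotes a universal constant.

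Bartlett, Bousquet and Mendelson [3, Theorem 5.4] bound the excess risk of $\hat f$ on a convex class by the fixed point of an empirical Rademacher average localized around $\hat f$. Their passage from the loss class to $\mathcal F$ uses contraction, which replaces every residual by the largest value it could take. That bound therefore does not improve as $L^*$ decreases. Their Theorem 5.2 does depend on $L^*$, but it requires the local complexity of the loss class itself.

Srebro, Sridharan and Tewari [19] estimated the latter for $H$-smooth losses bounded by $b$. They obtained, with probability $1-\delta$, the *optimistic rate*
$$L(\hat f)\le L^*+C\big(\sqrt{L^*\Delta}+\Delta\big),\qquad \Delta=H\mathcal R_n^2\log^3n+\frac{b\log(1/\delta)}n. \tag{1.1}$$
For convex losses they avoid the logarithms by mirror descent, but this needs a suitable strongly convex regularizer and does not apply to general classes. They also suggest that a bound in expectation should hold without $b$.

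Mendelson [15] keeps the residuals as multipliers. Under a small-ball assumption, he bounds the error of $\hat f$ by the larger of a multiplier fixed point and a quadratic one. Liang, Rakhlin and Sridharan [13] introduced the offset form of localization that we use below. Their lower bound is a difference of worst-case offset averages at two sample sizes. Rakhlin, Sridharan and Tsybakov [18] study minimax rates under entropy conditions. These results do not determine the rate of a given class as a function of $L^*$.

More is known in binary classification. Without noise, the logarithm that empirical minimization must pay [10] was removed by Hanneke [8], and later by bagging [11] and by a vote of three minimizers [2]. Mathiasen, Qian and Zhivotovskiy [14] recently found the optimal rate at every value of $L^*$. These results concern the discrete loss and the VC-dimension.

Our aim is a theory of this precision for real-valued classes, and one procedure suffices. Put $m=\lfloor n/4\rfloor$, so that $n/7\le m\le n/4$. Let $A$ be any rule that assigns an empirical minimizer in $\mathcal F$ to each ordered $m$-tuple of observations. Define
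$$\bar f=\text{the average of }A(Z_{i_1},\dots,Z_{i_m})\text{ over all }m\text{-tuples of distinct indices.}$$
This is bagging [5] without replacement. It has no tuning parameter, and it is proper when $\mathcal F$ is convex.

Our first result (Theorem 3.1) is that $\bar f$ satisfies (1.1) without the factor $\log^3n$, for every class and every smooth convex loss. In expectation no boundedness is needed:
$$\sqrt{\mathbb EL(\bar f)}\le\sqrt{L^*}+24\sqrt H\,\mathcal R_n .$$

The second (Theorem 4.2) is a local, data-dependent bound for least squares on a convex class. Its two terms are a local Rademacher complexity weighted by the observed residuals, and the energy of random signs that the class can nearly interpolate.

The third (Theorem 5.1) shows that these are the right quantities. Their worst-case values determine the minimax excess risk of proper procedures, class by class and up to universal constants, at every noise level above the interpolation threshold.

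Several ingredients have precedents. The closest to Lemma 3.4 is Lemma 2.1 of [14], where the errors of half-sample minimizers on a fixed set of omitted points are bounded by the Rademacher average on that set. We replace the set by weights, chosen as the derivatives of the loss at the averaged predictions. Leave-one-out analyses of bagged classifiers appear in [9, 16], and other leave-one-out oracle inequalities in [7, 17]. The two martingales in Lemma 2.2 come from [1] and are also used in [14]. Lemma 4.3, our main technical step, is in the spirit of Elton's theorem [6], although its proof is different. Our lower bound compares a finite population with a sample from it, as in [13].

Section 2 reduces the analysis of $\bar f$ to deterministic inequalities. Sections 3 and 4 prove the global and local bounds, and Section 5 proves their optimality. Section 6 treats computation and examples.

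**2. Preliminary results.** The global complexity that we use is the empirical Rademacher average maximized over weights,
$$\hat\rho=\sup_{\|a\|^2\le n}\ \mathbb E_\sigma\sup_{f\in\mathcal F}\frac1n\sum_{i=1}^n\sigma_ia_if(X_i).$$
The following elementary facts are proved in the Appendix.

LEMMA 2.1. *Let $T\subset\mathbb R^k$, let $c:T\to\mathbb R$, and put $F(a)=\mathbb E_\sigma\sup_{t\in T}(\langle\sigma a,t\rangle+c(t))$.*

1. *$F$ is convex, and is a nondecreasing function of each $|a_i|$.*
2. *If $S_1,\dots,S_k$ are independent sums of $k_1,\dots,k_k$ random signs, then $\mathbb E\sup_{t\in T}(\sum_iS_ia_it_i+c(t))\ge F\big((\sqrt{k_i/2}\,a_i)_i\big)$.*
3. *For every sample, $\hat\rho\le3\mathcal R_n$.*

A *paired sample* is an arrangement of $2m$ observations, with distinct indices, in positions $(j,\nu)$, where $1\le j\le m$ and $\nu=\pm1$. Write $z_{j,\nu}=(x_{j,\nu},y_{j,\nu})$ for the observation in position $(j,\nu)$. A sign vector $\sigma\in\{\pm1\}^m$ selects one member of each pair, and gives the minimizer $f_\sigma=A(z_{1,\sigma_1},\dots,z_{m,\sigma_m})$. The *out-of-bag prediction* at $(j,\nu)$ is
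$$p_{j,\nu}=\mathbb E_\sigma[f_\sigma(x_{j,\nu})\mid\sigma_j=-\nu].$$
For a function $\varphi(t,z)$, let $\hat O\varphi$ be the average over all paired samples of
$$\frac1{2m}\sum_{j,\nu}\varphi(p_{j,\nu},z_{j,\nu}).$$
If $\varphi$ does not depend on $t$, then $\hat O\varphi=P_n\varphi$. We write $\varphi_f(z)=\varphi(f(x),z)$.

The next lemma turns any bound on $\hat O$ into a bound on the risk of $\bar f$.

LEMMA 2.2.

1. *If $\ell$ is convex in $t$, then $\mathbb EL(\bar f)\le\mathbb E\,\hat O\ell$.*
2. *Let $0<\lambda\le1/b$, let $\varphi(t,z)$ be convex in $t$, and let $\Gamma$ be a convex functional on $\operatorname{conv}\mathcal F$. Suppose that $\chi(t,z)$ satisfies, for all $f\in\operatorname{conv}\mathcal F$ and all $z$ in a set of full measure,*
$$|\chi_f|\le b,\qquad\chi_f+\lambda\chi_f^2\le\varphi_f,\qquad\Gamma(f)\le P(\chi_f-\lambda\chi_f^2).$$
*Then, with probability at least $1-\delta$,*
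$$\Gamma(\bar f)\le\hat O\varphi+\frac{4\log(1/\delta)}{\lambda n}.$$

PROOF. Let $\bar f_N$ be the bagged predictor built from $Z_1,\dots,Z_N$, with the same $m$. Let $\operatorname{Av}$ denote the average over all permutations of the sample. For $2m\le N\le n$ and $\varphi$ convex in $t$,
$$\operatorname{Av}\bar f_{N-1}=\bar f,\qquad\operatorname{Av}\varphi(\bar f_{N-1}(X_N),Z_N)\le\hat O\varphi. \tag{2.1}$$
The identity is clear. For the inequality, place $Z_N$ in a uniformly chosen position $(j,\nu)$, and fill the other positions at random, without replacement, from $Z_1,\dots,Z_{N-1}$. The mean of $p_{j,\nu}$ is then $\bar f_{N-1}(X_N)$, so Jensen's inequality applies. After a random permutation of the sample, the paired sample is uniform and the position is independent of it. This proves (2.1).

Taking $N=n$ in (2.1) gives $\mathbb EL(\bar f)\le\mathbb EL(\bar f_{n-1})\le\mathbb E\,\hat O\ell$, which is the first claim.

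For the second, let $\mathcal G_N$ be the $\sigma$-field of events invariant under permutations of the first $N$ observations, and put
$$U_N=\chi(\bar f_{N-1}(X_N),Z_N),$$
$$a_N=\mathbb E[U_N-\lambda U_N^2\mid Z_1,\dots,Z_{N-1}],\qquad b_N=\mathbb E[U_N+\lambda U_N^2\mid\mathcal G_N].$$
All sums below run over $2m\le N\le n$. We have $e^u\le1+u+u^2$ for $|u|\le1$, and $U_{N'}$ and $b_{N'}$ are $\mathcal G_N$-measurable for $N'>N$. Successive conditioning in the two filtrations therefore gives
$$\mathbb E\,e^{\lambda\sum(a_N-U_N)}\le1,\qquad\mathbb E\,e^{\lambda\sum(U_N-b_N)}\le1.$$
By the Cauchy–Schwarz inequality, $\mathbb E\exp(\frac\lambda2\sum(a_N-b_N))\le1$.

This remains true after any permutation of the sample. By Jensen's inequality it also holds with $a_N-b_N$ replaced by $\operatorname{Av}(a_N-b_N)$. From (2.1), $\operatorname{Av}a_N\ge\Gamma(\bar f)$ and $\operatorname{Av}b_N=\operatorname{Av}(U_N+\lambda U_N^2)\le\hat O\varphi$. The sum has at least $n/2$ terms, and Markov's inequality completes the proof. □

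**3. Error bounds with global complexity.** In this section $\mathcal F$ is arbitrary. In particular, it need not be convex.

3.1. *Results.*

THEOREM 3.1. *Let $\ell$ be nonnegative, convex and $H$-smooth in its first argument.*

1. *For every $P$,* $\sqrt{\mathbb EL(\bar f)}\le\sqrt{L^*}+24\sqrt H\,\mathcal R_n$.
2. *Suppose that $\sup_{f\in\mathcal F}\ell_f\le b$ almost surely, and put $\Delta=H\hat\rho^2+b\log(1/\delta)/n$. Then, with probability at least $1-3\delta$,*
$$L(\bar f)\le L^*+C\Big(\sqrt{\min\{L^*,\hat L^*\}\,\Delta}+\Delta\Big).$$

Since $\hat\rho\le3\mathcal R_n$, the second part is (1.1) without the factor $\log^3n$. With $\hat L^*$ in place of the minimum, its remainder depends only on the data. Unlike [19], we require the loss to be convex.

COROLLARY 3.2. *Let $Y\in\{\pm1\}$ and $\gamma>0$. Form $\bar f$ with the squared loss from the functions $f/\gamma$, $f\in\mathcal F$, truncated to $[-1,1]$. With probability at least $1-3\delta$,*
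$$P(Y\bar f(X)\le0)\le C\Big(\inf_{f\in\mathcal F}P(Yf(X)<\gamma)+\frac{\mathcal R_n^2}{\gamma^2}+\frac{\log(1/\delta)}n\Big).$$

PROOF. The truncated class has Rademacher average at most $\mathcal R_n/\gamma$, by contraction, and minimal risk at most $4\inf_fP(Yf(X)<\gamma)$. Also $P(Y\bar f(X)\le0)\le L(\bar f)$. Apply Theorem 3.1 with $H=2$ and $b=4$. □

For separable data this contains the known optimal rates $d/n$ for a class of VC-dimension $d$ [8, 11] and $d/(\gamma^2n)$ for its convex hull [12].

EXAMPLE 3.3. The averaging cannot be omitted, even for convex classes, as the classical coupon-collector example shows. Let $\mathcal F$ consist of the nonnegative functions on $\{0,\dots,k\}$ with $f(0)=0$ and $\sum_jf(j)\le1$. Bounding a maximum of $k$ sums by their Euclidean norm gives $\hat\rho\le n^{-1/2}$ for every sample.

Take the squared loss, $k=\lceil2n/\log n\rceil$, $X$ uniform on $\{1,\dots,k\}$, and $Y=0$. With probability tending to one, the sample misses some point. The indicator of that point is an empirical minimizer with risk $1/k\sim(\log n)/(2n)$. The bagged version of the same rule has risk $O(1/n)$.

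3.2. *Proofs.* The derivatives of the loss at the out-of-bag predictions do not depend on $\sigma$. They can therefore serve as fixed weights in a Rademacher average, and no localization of the loss class is needed.

LEMMA 3.4. *For every sample and every $g\in\mathcal F$,*
$$\hat O\ell\le\big(\sqrt{P_n\ell_g}+8\sqrt H\,\hat\rho\big)^2 .$$

PROOF. Fix a paired sample, and put
$$\Lambda=\sum_{j,\nu}\ell(p_{j,\nu},y_{j,\nu}),\qquad\Lambda_g=\sum_{j,\nu}\ell_g(z_{j,\nu}),\qquad a_{j,\nu}=\ell'(p_{j,\nu},y_{j,\nu}).$$
Smoothness gives $0\le\ell(t-\ell'(t)/H)\le\ell(t)-\ell'(t)^2/(2H)$, so that $\|a\|^2\le2H\Lambda$. Consider the tangents
$$T_{j,\nu}(f)=\ell(p_{j,\nu},y_{j,\nu})+a_{j,\nu}(f(x_{j,\nu})-p_{j,\nu})\le\ell_f(z_{j,\nu}).$$
The definition of $p_{j,\nu}$ and the minimality of $f_\sigma$ give, respectively,
$$\mathbb E_\sigma\sum_jT_{j,-\sigma_j}(f_\sigma)=\frac\Lambda2,\qquad\mathbb E_\sigma\sum_jT_{j,\sigma_j}(f_\sigma)\le\mathbb E_\sigma\sum_j\ell_g(z_{j,\sigma_j})=\frac{\Lambda_g}2.$$
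Subtract the second relation from the first. The constant terms of the tangents are multiplied by $\sigma_j$ and have mean zero, so
$$\frac{\Lambda-\Lambda_g}2\le\mathbb E_\sigma\sum_j\sigma_j\big(a_{j,-1}f_\sigma(x_{j,-1})-a_{j,1}f_\sigma(x_{j,1})\big)\le\sqrt n\,\hat\rho\,(\|a_{\cdot,-1}\|+\|a_{\cdot,1}\|)\le2\hat\rho\sqrt{nH\Lambda}.$$
Hence $\sqrt\Lambda\le\sqrt{\Lambda_g}+4\hat\rho\sqrt{nH}$. Divide by $\sqrt{2m}$, use $n\le7m$, square, and average over paired samples. The result follows from the concavity of $u\mapsto(\sqrt u+c)^2$ for $c\ge0$. □

PROOF OF THEOREM 3.1. The first part follows from Lemma 2.2(1), Lemma 3.4 with $g=f^*$, and Lemma 2.1(3), using the same concavity.

For the second, write $\omega=b\log(1/\delta)/n$ and fix $\eta\in(0,1/2]$. Apply Lemma 2.2(2) with $\chi=\ell$, $\lambda=\eta/b$, $\varphi=(1+\eta)\ell$ and $\Gamma=(1-\eta)L$. By Lemma 3.4 with $g=\hat f$, with probability at least $1-\delta$,
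$$L(\bar f)\le(1+4\eta)\big(\sqrt{\hat L^*}+8\sqrt H\,\hat\rho\big)^2+8\omega/\eta. \tag{3.1}$$
Bernstein's inequality for $\ell_{f^*}$ gives $\sqrt{\hat L^*}\le\sqrt{L^*}+\sqrt\omega$ with probability at least $1-\delta$. The choice $\eta=\min\{1/2,\sqrt{\omega/L^*}\}$ then yields
$$L(\bar f)-L^*\le C(\sqrt{L^*\Delta}+\Delta).$$
A second use of (3.1), with $\eta=1/2$, gives $L(\bar f)\le C(\hat L^*+\Delta)$. If $L(\bar f)\le L^*$, there is nothing to prove. Otherwise $L^*\le C(\hat L^*+\Delta)$, and we may replace $L^*$ by $\hat L^*$ under the square root. □

**4. Data-dependent error bounds with local complexity.** In this section and the next, $\ell(t,y)=(t-y)^2$ and $\mathcal F$ is convex.

4.1. *Results.* For points $\mathbf x=(x_1,\dots,x_k)$, weights $a\in\mathbb R^k$ and a center $g\in\mathcal F$, let $K=\{((f-g)(x_i))_{i\le k}:f\in\mathcal F\}$, and define
$$\Phi(\mathbf x,a,g)=\mathbb E_\sigma\sup_{h\in K}\big(2\langle\sigma a,h\rangle-\|h\|^2\big)=\|a\|^2-\mathbb E_\sigma\inf_{h\in K}\|\sigma a-h\|^2 .$$
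This offset average is equivalent to the fixed point of a weighted local Rademacher average, by the following lemma, proved in the Appendix.

LEMMA 4.1. *Let $\psi(r)=\mathbb E_\sigma\sup\{\langle\sigma a,h\rangle:h\in K,\ \|h\|^2\le r\}$, and let $r^*$ be the largest solution of $\psi(r)=r$. Then $r^*\le\Phi(\mathbf x,a,g)\le19r^*$.*

Call $(\mathbf x,a,g)$ *interpolable* if $\Phi(\mathbf x,a,g)\ge\frac34\|a\|^2$. This means that $\mathcal F$ fits the labels $g(x_i)+\sigma_ia_i$, on average, up to a quarter of the energy of the noise. With $I$ ranging over subsets of $\{1,\dots,n\}$, define
$$\hat r(g)=\frac1m\binom nm^{-1}\sum_{|I|=m}\Phi\big(X_I,(Y_i-g(X_i))_{i\in I},g\big),$$
$$\hat r_0=\frac1m\sup\big\{\|a\|^2:(X_I,a,g)\text{ is interpolable},\ |I|\le m,\ g\in\mathcal F\big\}.$$

THEOREM 4.2. *Let $\mathcal F$ be convex and let $\ell$ be the squared loss.*

1. *If $L^*<\infty$, then $\mathbb EL(\bar f)-L^*\le C\,\mathbb E\big(\hat r(f^*)+\hat r_0\big)$.*
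2. *If $\sup_{f\in\mathcal F}\ell_f\le b$ almost surely, then with probability at least $1-\delta$,*
$$L(\bar f)-L^*\le C\Big(\hat r(\hat f)+\hat r_0+\frac{b\log(1/\delta)}n\Big).$$

As in [3, Theorem 5.4], the main term in the second part is localized around the empirical minimizer. Its weights are now the observed residuals. The first part needs neither boundedness nor a small-ball condition.

Dropping the quadratic term gives $\Phi(X_I,a,g)\le2\sqrt n\,\hat\rho\|a\|$, and hence
$$\hat r_0\le50\hat\rho^2,\qquad\hat r(\hat f)\le6\hat\rho\sqrt{\hat L^*}. \tag{4.1}$$
Thus Theorem 4.2 refines the data-dependent form of Theorem 3.1. The gain can be polynomial in $n$, as Section 6 illustrates.

4.2. *Proofs.* A minimizer on a subsample is controlled only at the points it has seen. Extending this control to the omitted points by uniform convergence would cost a logarithm. The next lemma shows that, after partial averaging over the subsample, the cost is only the interpolation term.

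LEMMA 4.3. *Let $K\subset\mathbb R^m$ be convex and contain $0$, and let $\varepsilon$ be uniform on $\{\pm1\}^m$. Suppose that, for all $I\subset\{1,\dots,m\}$, $c\in K$ and $a\in\mathbb R^I$,*
$$\|a\|^2\le\beta+4\,\mathbb E\inf_{v\in K}\sum_{j\in I}(c_j+\varepsilon_ja_j-v_j)^2. \tag{4.2}$$
*For a map $h:\{\pm1\}^m\to K$, put*
$$u_j=\mathbb E\,\varepsilon_jh_j,\qquad\tau=\sum_j\mathbb E[h_j^2\mid\varepsilon_j=1],\qquad W=4\tau+1200\beta.$$
*Then, for all $\theta\in(0,1/2]$ and $\xi\in\mathbb R^m$,*
$$\|u\|^2\le\frac\beta\theta+8\theta W,\qquad\langle\xi,u\rangle\le\frac1\theta\,\mathbb E\sup_{v\in K}\big(2\langle\varepsilon\xi,v\rangle-\|v\|^2\big)+\theta W.$$

PROOF. We may assume that $0<\beta<\infty$. For a function $q$ on the cube, with Fourier–Walsh coefficients $\hat q(J)$, and for $t\in[0,1]$, put
$$\|q\|_t^2=\sum_Jt^{|J|}\hat q(J)^2 .$$
If a random set $R$ contains each index independently with probability $t$, then $\|q\|_t^2=\mathbb E(\mathbb E[q\mid\varepsilon_R])^2$.

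Write $h_j=e_j+\varepsilon_jd_j$, where $e_j$ and $d_j$ do not depend on $\varepsilon_j$, and define
$$D(t)=\sum_j\|d_j\|_t^2,\qquad V(t)=D(t)+\sum_j\|e_j\|_t^2 .$$
The function $V$ is a polynomial with nonnegative coefficients, and $D(0)=\|u\|^2$. Since $\sum_j\mathbb E(e_j+d_j)^2=\tau$, the triangle inequality for $\|\cdot\|_t$ gives
$$V(t)\le2\tau+3D(t). \tag{4.3}$$

*Step 1.* We claim that, for $t\ge0$ and $0<\theta\le1-t$,
$$D(t)\le\beta/\theta+4\big(V(t+\theta)-V(t)\big). \tag{4.4}$$
Assign each index independently to $R$ with probability $t$, to $I$ with probability $\theta$, and otherwise to neither. Given $R$, $I$ and $\varepsilon_R$, apply (4.2) with
$$c=\mathbb E[h\mid\varepsilon_R],\qquad a_j=\mathbb E[d_j\mid\varepsilon_R]\quad(j\in I),$$
and bound the infimum by its value at $v=\mathbb E[h\mid\varepsilon_{R\cup I}]$. Both $c$ and $v$ lie in $K$, by convexity.

Write $\partial q=\mathbb E[q\mid\varepsilon_{R\cup I}]-\mathbb E[q\mid\varepsilon_R]$. For $j\in I$,
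$$v_j-c_j-\varepsilon_ja_j=\partial e_j+\varepsilon_j\,\partial d_j .$$
Neither $\partial e_j$ nor $\partial d_j$ depends on $\varepsilon_j$ or on the assignment of $j$, and $\mathbb E(\partial q)^2=\|q\|_{t+\theta}^2-\|q\|_t^2$. Averaging (4.2) therefore gives $\theta D(t)\le\beta+4\theta(V(t+\theta)-V(t))$, which is (4.4).

*Step 2.* We show that $V(1/2)\le W$. Suppose not. Then $V(t)>4\tau$ for all $t\ge1/2$, and (4.3) gives $D(t)\ge V(t)/6$. Put
$$t_0=1/2,\qquad t_{i+1}=t_i+12\beta/V(t_i).$$
As long as $t_{i+1}\le1$, inequality (4.4) yields $V(t_{i+1})\ge\frac{49}{48}V(t_i)$. By induction, for every $i$,
$$t_{i+1}\le\frac12+\frac{12\beta}{V(1/2)}\sum_{l\ge0}\Big(\frac{48}{49}\Big)^l=\frac12+\frac{588\beta}{V(1/2)}<1 .$$
Thus $V$ is unbounded on $[0,1]$, which is impossible.

*Step 3.* Convexity of $V$ gives $V(\theta)-V(0)\le2\theta V(1/2)$ for $\theta\le1/2$. The first assertion now follows from (4.4) with $t=0$.

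For the second, obtain $\varepsilon'$ from $\varepsilon$ by flipping each sign independently with probability $1/4$, and let $M=\mathbb E[h(\varepsilon')\mid\varepsilon]$. Then
$$\mathbb E\,\varepsilon_jM_j=u_j/2,\qquad\mathbb E\|M\|^2=\sum_j\|h_j\|_{1/4}^2\le V(1/2)\le W.$$
Since $\theta M\in K$, the expected supremum in the statement is at least $\theta\langle\xi,u\rangle-\theta^2W$. □

LEMMA 4.4. *For $g\in\mathcal F$, let $\varphi^g(t,z)=(t-y)^2-\ell_g(z)+\frac14(t-g(x))^2$. For every sample,*
$$\hat O\varphi^g\le10^5\big(\hat r(g)+\hat r_0\big).$$

PROOF. Fix a paired sample. For each $\nu=\pm1$, put
$$\varepsilon=\nu\sigma,\qquad h^\nu_j=(f_\sigma-g)(x_{j,\nu}),\qquad\xi^\nu_j=y_{j,\nu}-g(x_{j,\nu}).$$
Thus $\varepsilon_j=1$ means that $z_{j,\nu}$ is selected. Let $K$ be the restriction of $\mathcal F-g$ to the points $x_{\cdot,\nu}$. Condition (4.2) holds with $\beta=m\hat r_0$. Indeed, either the corresponding triple is interpolable, or the expected infimum exceeds $\|a\|^2/4$.

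Let $u^\nu$ and $\tau^\nu$ be as in Lemma 4.3, and let $w_j^\nu=\mathbb E[h_j^\nu\mid\varepsilon_j=1]$. Then $\|w^\nu\|^2\le\tau^\nu$ and
$$p_{j,\nu}-g(x_{j,\nu})=w^\nu_j-2u^\nu_j .$$
Since $f_\sigma$ is a least squares solution on a convex set containing $g$, we have $\sum_j(h_j^{\sigma_j})^2\le\sum_j\xi_j^{\sigma_j}h_j^{\sigma_j}$. Taking expectations,
$$\sum_\nu\tau^\nu\le\sum_\nu\langle\xi^\nu,w^\nu\rangle .$$
Combining this with $\|w-2u\|^2\le\frac65\|w\|^2+24\|u\|^2$ gives
$$\sum_{j,\nu}\varphi^g(p_{j,\nu},z_{j,\nu})=\sum_\nu\Big(\tfrac54\|w^\nu-2u^\nu\|^2-2\langle\xi^\nu,w^\nu-2u^\nu\rangle\Big)\le\sum_\nu\Big(30\|u^\nu\|^2+4\langle\xi^\nu,u^\nu\rangle-\frac{\tau^\nu}2\Big).$$
Apply Lemma 4.3 with $\theta=1/2000$. The resulting coefficient of $\tau^\nu$ is $976\theta-1/2<0$, so each term of the last sum is at most
$$8000\,\Phi(x_{\cdot,\nu},\xi^\nu,g)+60200\,m\hat r_0 .$$
Divide by $2m$ and average over paired samples. □

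PROOF OF THEOREM 4.2. Lemma 4.4 with $g=f^*$ gives $\hat O\ell\le P_n\ell_{f^*}+10^5(\hat r(f^*)+\hat r_0)$. The first part follows from Lemma 2.2(1).

For the second, put $\chi(t,z)=(t-y)^2-\ell_{f^*}(z)$. For $f\in\mathcal F$ we have $|\chi_f|\le b$ and $\chi_f^2\le4b(f-f^*)^2$, and convexity of $\mathcal F$ gives $P(f-f^*)^2\le P\chi_f$. Lemma 2.2(2) therefore applies with
$$\lambda=\frac1{32b},\qquad\varphi=\chi+\tfrac18(t-f^*(x))^2,\qquad\Gamma=\tfrac78(L-L^*).$$
It remains to bound $\hat O\varphi$. Pointwise,
$$\varphi\le\varphi^{\hat f}+\Big(\ell_{\hat f}-\ell_{f^*}+\tfrac14(\hat f-f^*)^2\Big).$$
The expression in parentheses has nonpositive empirical mean, because $P_n\ell_{f^*}\ge P_n\ell_{\hat f}+P_n(\hat f-f^*)^2$. Lemma 4.4 with $g=\hat f$ concludes the proof. □

**5. Minimax optimality.** Assume now that the convex class $\mathcal F$ takes values in $[-1,1]$, and that all of its members vanish at some point $x_0$. Linear classes on a domain containing the origin have such a point, and one can be adjoined to any domain. It is used only in the lower bounds.

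5.1. *Results.* For a noise level $s>0$ and $B\in[2,\infty]$, call $(\mathbf x,a,g)$ *admissible* if $\mathbf x$ has at most $n$ entries, $\|a\|^2\le ns$ and $\max_i|a_i|\le B$. Repeated points are allowed. Define
$$\Psi_n(s,B)=\frac1n\sup\{\Phi(\mathbf x,a,g):(\mathbf x,a,g)\text{ is admissible}\},$$
$$r_n=\frac1n\sup\{\|a\|^2:(\mathbf x,a,g)\text{ is interpolable and }\mathbf x\text{ has at most }n\text{ entries}\}.$$
The argument for (4.1) shows that the *interpolation threshold* $r_n$ is at most $64\mathcal R_n^2$.

Let $\mathcal P(s,B)$ be the set of distributions with $L^*\le s$ and $|Y|\le B+1$ almost surely. Put
$$M_n(s,B)=\inf_{\tilde f}\ \sup_{P\in\mathcal P(s,B)}\big(\mathbb EL(\tilde f)-L^*\big),$$
where the infimum is over all proper procedures, possibly randomized, that use $n$ observations.

THEOREM 5.1. *For every class as above, every $n\ge4$, every $s>0$ and every $B\in[2,\infty]$, the following hold.*

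1. $\displaystyle\frac{\Psi_n(s,B)}{72}\le M_n(s,B)\le\sup_{P\in\mathcal P(s,B)}\big(\mathbb EL(\bar f)-L^*\big)\le C\big(\Psi_n(s,B)+r_n\big).$
2. *If $s\ge r_n$, then $r_n\le4\Psi_n(s,B)$. In that case $M_n(s,B)$ is equivalent to $\Psi_n(s,B)$ up to universal constants, and $\bar f$ attains this rate.*
3. *Every procedure $\tilde f$, proper or not, satisfies*
$$\sup_{P:\,L^*\le r_n/4}\big(\mathbb EL(\tilde f)-2L^*\big)\ge r_n/16.$$

The procedure $\bar f$ uses neither $s$ nor $B$. Empirical minimization does not share its optimality. In Example 3.3 we have $r_n\le8/n$, so $M_n(8/n,B)=O(1/n)$, whereas an empirical minimizer can have risk of order $(\log n)/n$.

The theorem has two limitations. The lower bound in the first part concerns proper procedures only. And when $s$ is much smaller than $r_n$, we do not determine $M_n(s,B)$ itself. There the third part shows that $r_n$ is the optimal remainder in an oracle inequality.

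The global bound of Section 3 is also sharp for each individual class.

COROLLARY 5.2. *If a proper procedure satisfies $\sqrt{\mathbb EL(\tilde f)}\le\sqrt{L^*}+\rho$ for all $P$, then $\rho\ge\mathcal R_n/72$.*

PROOF. Constant weights give $\Psi_n(s,\infty)\ge2\sqrt s\,\mathcal R_n-4$. By Theorem 5.1, $2\sqrt s\,\rho+\rho^2\ge(2\sqrt s\,\mathcal R_n-4)/72$. Let $s\to\infty$. □

5.2. *Proofs.* Fix $s$ and $B$, and write $\Omega=n\Psi_n(s,B)$, which is at most $ns$. Convexity of $\mathcal F$ allows $h$ to be replaced by $h/t$, so
$$\Phi(\mathbf x,a,g)\le t^2\,\Phi(\mathbf x,a/t,g)\qquad(t\ge1). \tag{5.1}$$

PROOF OF THE UPPER BOUND AND OF THE SECOND PART. For $P\in\mathcal P(s,B)$, the residuals $\xi_i=Y_i-f^*(X_i)$ are bounded by $B+2\le2B$. Use (5.1) with $t^2=\max\{4,\|\xi_I\|^2/(ns)\}$ to get
$$\Phi(X_I,\xi_I,f^*)\le\big(4+\|\xi_I\|^2/(ns)\big)\,\Omega .$$
Hence $\mathbb E\,\hat r(f^*)\le30\Psi_n(s,B)$. Since $\hat r_0\le7r_n$, Theorem 4.2 gives the upper bound.

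Now let $s\ge r_n$, and let $(\mathbf x,a,g)$ be interpolable with at most $n$ points. Truncate the weights to $[-B,B]$ and call the result $a'$. The triple $(\mathbf x,a',g)$ is admissible. For $|h_i|\le2\le B$,
$$2|a_i-a_i'|\,|h_i|\le a_i^2/2 .$$
Thus $\Omega\ge\Phi(\mathbf x,a',g)\ge\Phi(\mathbf x,a,g)-\|a\|^2/2\ge\|a\|^2/4$, which proves the second part. □

The lower bounds all use one construction. Take $(\mathbf x,a,g)$ with $k\le N$ points. For $\sigma\in\{\pm1\}^k$, let $P_\sigma$ put mass $1/N$ on each pair $(x_j,g(x_j)+\sigma_ja_j)$, and the remaining mass on $(x_0,0)$. Then $L^*\le\|a\|^2/N$.

Choose $\sigma$ uniformly and generate the sample by drawing indices. Let $\zeta$ denote the drawn indices together with the randomness of the procedure, and let $T\subset\{1,\dots,k\}$ be the set of indices drawn. Then $\zeta$ is independent of $\sigma$, and $\Pr(j\in T)\le n/N$. Given $\zeta$, the vector $\tilde h=((\tilde f-g)(x_j))_{j\le k}$ depends only on $\sigma_T$.

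For a proper procedure, the excess risk averaged over $\sigma$ equals
$$\frac{\Phi(\mathbf x,a,g)-\gamma}N,\qquad\text{where }\gamma=\mathbb E\big(2\langle\sigma a,\tilde h\rangle-\|\tilde h\|^2\big). \tag{5.2}$$

PROOF OF THE LOWER BOUND IN THE FIRST PART. We may assume that $\Omega>0$. Let $\Omega'$ be the supremum of $144\,\Phi(\mathbf x,a/12,g)$ over admissible triples $(\mathbf x,a,g)$.

*Case 1: $\Omega'\le6\Omega$.* Choose an admissible triple with $\Phi(\mathbf x,a,g)\ge3\Omega/4$, and take $N=12n$. Every $P_\sigma$ lies in $\mathcal P(s,B)$.

Let $\bar h=\mathbb E[\tilde h\mid\sigma]$. Given $\zeta$, the Fourier–Walsh coefficient of $\tilde h$ at a set $J$ vanishes unless $J\subset T$. For nonempty $J$, this event has probability at most $1/12$. The Cauchy–Schwarz inequality for each coefficient, followed by Parseval's identity, gives
$$\mathbb E\|\bar h-\mathbb E\bar h\|^2\le\tfrac1{12}\,\mathbb E\|\tilde h\|^2 .$$
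By convexity, $g+\bar h$ and $g+\mathbb E\bar h$ are restrictions to $\mathbf x$ of members of $\mathcal F$. Let $g'\in\mathcal F$ represent the latter. Then
$$\Phi(\mathbf x,a/12,g')\ge\tfrac2{12}\,\mathbb E\langle\sigma a,\bar h-\mathbb E\bar h\rangle-\mathbb E\|\bar h-\mathbb E\bar h\|^2\ge\gamma/12 .$$
It follows that $\gamma\le\Omega'/12\le\Omega/2$, and (5.2) is at least $\Omega/(48n)$.

*Case 2: $\Omega'>6\Omega$.* Choose an admissible triple with $144\,\Phi(\mathbf x,a/12,g)\ge6\Omega$. Repeat each point, with its weight, $72$ times, and call the result $(\mathbf x',a',g)$. Apply the construction to this triple with $N=72n$. Again every $P_\sigma$ lies in $\mathcal P(s,B)$. By Lemma 2.1(2), with $\sqrt{72/2}=6$,
$$\Phi(\mathbf x',a',g)\ge72\,\Phi(\mathbf x,a/12,g)\ge3\Omega .$$
On the other hand, the signs outside $T$ contribute nothing to $\gamma$, and dropping the corresponding squares can only increase it. We have $|T|\le n$ and $\mathbb E\|a'_T\|^2\le\|a'\|^2/72\le ns$. Therefore (5.1) yields
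$$\gamma\le\mathbb E\,\Phi(\mathbf x'_T,a'_T,g)\le\mathbb E\big(1+\|a'_T\|^2/(ns)\big)\,\Omega\le2\Omega .$$
Hence (5.2) is at least $\Omega/(72n)$. □

PROOF OF THE THIRD PART. Apply the construction to an interpolable triple with at most $n$ points, taking $N=4n$. Then $L^*\le r_n/4$ for every $\sigma$. Each index is missed with probability at least $3/4$, and its sign is then independent of $\tilde f$. Averaging over $\sigma$,
$$N\,\mathbb EL(\tilde f)\ge\tfrac34\|a\|^2,\qquad N\,\mathbb EL^*=\|a\|^2-\Phi(\mathbf x,a,g)\le\tfrac14\|a\|^2 .$$
So $\mathbb E(L(\tilde f)-2L^*)\ge\|a\|^2/(16n)$. Take the supremum over such triples. □

**6. Computing the procedure and the complexities.**

6.1. *The number of subsamples.* For the bounds in expectation of Theorems 3.1 and 5.1, it suffices to make $n$ calls to the minimization rule. Let $D=\sup_{f,g\in\mathcal F}\|f-g\|_\infty$. Averaging over $n$ independent random subsamples gives an unbiased estimate of $\bar f(x)$ with variance at most $D^2/(4n)$. For an $H$-smooth loss, the expected risk therefore grows by at most $HD^2/(8n)$.

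Repeating a single point $n$ times shows that $D^2\le8n\mathcal R_n^2$, so the increase is at most $H\mathcal R_n^2$. For a convex class, a single point with its center at the midpoint of two functions shows that $D^2\le4nr_n$. With the squared loss the increase is then at most $r_n$.

6.2. *Classes with an entropy bound.* Let $\mathcal N(\epsilon,\mathcal F,L_2(Q))$ denote the covering number of $\mathcal F$ in $L_2(Q)$.

COROLLARY 6.1. *Let $\mathcal F$ be convex with values in $[-1,1]$, let $|Y|\le3$, and let $\ell$ be the squared loss. Suppose that $\log\mathcal N(\epsilon,\mathcal F,L_2(Q))\le\alpha\epsilon^{-p}$ for all $\epsilon>0$ and all finitely supported $Q$, where $0<p<2$. Then*
$$\mathbb EL(\bar f)-L^*\le C_{\alpha,p}\Big((L^*)^{p/(2+p)}\,n^{-2/(2+p)}+\frac1n\Big).$$

PROOF. Given weights $a\ne0$ bounded by $2$, let $Q$ put mass $a_i^2/\|a\|^2$ on $x_i$. Dudley's entropy integral [4] bounds the function $\psi$ of Lemma 4.1 by
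$$\psi(r)\le C\|a\|\int_0^{2\sqrt r/\|a\|}\sqrt{\alpha\epsilon^{-p}}\,d\epsilon\le C_{\alpha,p}\|a\|^{p/2}r^{(2-p)/4}.$$
Hence $\Phi\le C_{\alpha,p}\|a\|^{2p/(2+p)}$, which bounds $\Psi_n(s,2)$. The integral over $[0,2]$ similarly gives $\mathcal R_n^2\le C_{\alpha,p}/n$, and so $r_n\le C_{\alpha,p}/n$. Apply the upper bound of Theorem 5.1 and let $s$ decrease to $L^*$. □

This interpolates, without logarithms, between the classical rate $n^{-2/(2+p)}$ and the noiseless rate $1/n$.

6.3. *Kernel classes.* Let $\mathcal F$ be the unit ball of a reproducing kernel Hilbert space whose kernel satisfies $\kappa(x,x)\le1$. Let $\hat\lambda_1\ge\dots\ge\hat\lambda_n$ be the eigenvalues of $n^{-1}(\kappa(X_i,X_j))_{i,j}$.

COROLLARY 6.2. *Let $|Y|\le1$, let $\ell$ be the squared loss, and put $\hat\varsigma=\max_i|Y_i-\hat f(X_i)|$. With probability at least $1-\delta$,*
$$L(\bar f)-L^*\le C\min_{0\le q\le n}\Bigg(\frac{\hat\varsigma^{\,2}q}n+\hat\varsigma\sqrt{\frac1n\sum_{i>q}\hat\lambda_i}\Bigg)+C\,\frac{1+\log(1/\delta)}n .$$

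PROOF. Let $G_I$ be the unnormalized Gram matrix of $X_I$, and let $\xi$ be the vector of residuals of $\hat f$. Every $f-\hat f$ has Hilbert norm at most $2$. Subtract $\mu$ times its squared norm inside the supremum defining $\Phi$, and maximize over the whole space. For every $\mu>0$ this gives
$$\Phi(X_I,\xi_I,\hat f)\le4\mu+\sum_{i\in I}\xi_i^2\big[G_I(G_I+\mu)^{-1}\big]_{ii}\le4\mu+\hat\varsigma^{\,2}\Big(q+\frac n\mu\sum_{i>q}\hat\lambda_i\Big),$$
where the second step uses eigenvalue interlacing. Optimize over $\mu$. Since $\hat\rho^2\le1/n$, the claim follows from Theorem 4.2 and (4.1). □

For least squares, this is the bound of [3, Corollary 6.7] with the size of the residuals made explicit. The middle expression in the last display is sharper: it weights each ridge leverage score by its own squared residual.

## APPENDIX

PROOF OF LEMMA 2.1. The function $F$ is convex and is even in each coordinate, which gives the first claim.

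For the second, represent $S_i$ as $\sigma_i|S_i|$ with independent signs. Apply Jensen's inequality to the variables $|S_i|$, and then use the first claim and Khintchine's inequality $\mathbb E|S_i|\ge\sqrt{k_i/2}$ [20].

For the third, let $\|a\|^2\le n$ and repeat $X_i$ exactly $k_i=\lceil a_i^2\rceil$ times. This produces at most $2n$ points. Splitting them into two groups of at most $n$ shows that their unnormalized Rademacher average is at most $2n\mathcal R_n$. By the first two claims, the average with weights $a$ is at most $2\sqrt2\,n\mathcal R_n$. □

PROOF OF LEMMA 4.1. If $\psi\equiv0$, then $\Phi=r^*=0$. Otherwise $\psi$ is sub-root, because $K$ is convex and contains $0$, and it has a unique positive fixed point [3, Lemmas 3.2 and 3.4]. Restricting the supremum to $\|h\|^2\le r^*$ gives $\Phi\ge2\psi(r^*)-r^*=r^*$.

For the upper bound, let $U=\sup\{\langle\sigma a,h\rangle:h\in K,\ \|h\|^2\le r^*\}$, so that $U\ge0$ and $\mathbb EU=r^*$. If $h\in K$ and $\|h\|^2>r^*$, rescaling $h$ shows that
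$$2\langle\sigma a,h\rangle-\|h\|^2\le2U\|h\|/\sqrt{r^*}-\|h\|^2\le U^2/r^* .$$
Hence $\Phi\le2r^*+\mathbb EU^2/r^*$.

Let $v$ be the supremum of $\sum_ia_i^2h_i^2$ over the set defining $U$. The Efron–Stein inequality [4] gives $\operatorname{Var}U\le2v$. Since this set contains $0$, Khintchine's inequality gives $\mathbb EU\ge\sqrt{v/8}$. Thus $\mathbb EU^2\le17(r^*)^2$, and $\Phi\le19r^*$. □
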